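\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WV}{\widehat{\mathcal{V}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\HL}{\widehat{L}}
\newcommand{\PR}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\PRTT}{\mathrm{Pr}^{\mathrm{L}}_{\mathrm{t}+}}
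\newcommand{\PRTTT}{\mathrm{Pr}^{\mathrm{L}}_{\mathrm{t}\pm}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\RMod}{\operatorname{RMod}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Art}{\operatorname{Art}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Deform}{\operatorname{Deform}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eone}{\mathbf{E}_1}
\newcommand{\etwo}{\mathbf{E}_2}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{{\unskip\nobreak\hfil\penalty50\quad\null\nobreak\hfil
{$\Box$}\parfillskip0pt\finalhyphendemerits0\par\medskip}}

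\begin{document}

\title[Monadicity and deformation]{Monadicity and deformation theory of stable $\infty$-categories with t-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Since the work of Gerstenhaber \cite{Ger}, deformations of algebras and of linear categories have been studied through Hochschild cohomology.
Let $\EE$ be a presentable stable $\infty$-category over a field $k$.
Its Hochschild cochain complex $\HH^\bullet(\EE/k)$ is an $\etwo$-algebra, and hence defines a formal moduli problem on the $\infty$-category $\Art_2$ of Artin $\etwo$-algebras.
Lurie \cite[X, Section 5.3]{DAG} constructed a map from the deformation functor of $\EE$ to this moduli problem.
The map need not be an equivalence.
This defect, known as the curvature problem, is studied in \cite{KL}, \cite{LV} and \cite{BKP}.
For deformations in the presence of a $t$-structure, see also \cite{GLSV}.

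Iwanari \cite{I1} discovered that the defect disappears when $\EE$ is deformed together with a complete $t$-structure.
We give a short proof of this result (see Theorems~\ref{pointwise} and~\ref{natural}).

\begin{Theorem}[{\cite[Theorem 1.1]{I1}}]
\label{main}
Let $k$ be a field, and let $\EE$ be a $k$-linear presentable stable $\infty$-category with an accessible $t$-structure that is left and right complete.
For $R\in\Art_2$, let $\Deform_\EE(R)$ be the space of $R$-linear deformations of $(\EE,\EE^{\le0})$ whose $t$-structure has the same properties.
There is an equivalence
\[
\Deform_\EE(R)\simeq\Map_{\Alg_2(\Mod_k)}(\DD_2(R),\HH^\bullet(\EE/k)),
\]
natural in $R$, where $\DD_2(R)$ is the $\etwo$-Koszul dual of $R$.
Thus $\Deform_\EE$ is the formal $\etwo$-moduli problem attached to the augmented $\etwo$-algebra $k\oplus\HH^\bullet(\EE/k)$.
\end{Theorem}

The characteristic of $k$ is arbitrary, $\EE$ need not be compactly generated, and the $t$-structure need not be compatible with filtered colimits.
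Completeness has its usual meaning \cite[1.2.1]{HA}; we comment on this in Section~\ref{hypothesis}.

\vspace{2mm}

Let us explain what is simplified.
The heart of the theorem is that base change along $R\to k$ identifies complete $R$-linear $\infty$-categories with complete $\DD_2(R)$-linear ones.
The proof in \cite{I1} constructs a functor in the opposite direction and computes both composites.
This requires biduality for $\eone$- and $\etwo$-Koszul duality, an equivalence $k\otimes_{\DD_2(R)}k\simeq\DD_1(R)$, the left completion of the module category of this algebra together with its $R$-linear structure, and a verification of the triangle identities (\cite[Lemmas 3.12, 3.14, 3.15 and Proposition 3.18]{I1}).

We replace all of these steps by one elementary fact: {\it as a module over itself, $R$ is a finite extension of shifts of $k$.}
It implies that base change detects equivalences of $R$-linear $\infty$-categories with $t$-structures.
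Base change also has a {\it left} adjoint, namely restriction of scalars, and so it is monadic.
The monad is tensoring with $\RMod_{k\otimes_Rk}$, which is the left completion of $\LMod_{\DD_2(R)}$.
The Barr--Beck theorem then finishes the proof.
No inverse functor is constructed, no tensor product over $\DD_2(R)$ occurs, and the equivalence in Theorem~\ref{main} uses nothing about $\DD_2(R)$ beyond its definition.

The ingredients have the following origins.
Ben-Zvi, Francis and Nadler \cite[Proposition 2.1]{BFN} used the Barr--Beck theorem to turn a conservative base change into a Morita equivalence, for perfect stacks and without $t$-structures.
Our d\'evissage is a simple instance of the descent up to nilpotence studied by Mathew \cite{Mat}.
The description of $\RMod_{k\otimes_Rk}$ as a left completion is \cite[Lemma 3.10]{I1}, which is modelled on a result of Gaitsgory \cite[Proposition 1.2.4]{Gai}.
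It is the one computation of \cite{I1} that we keep.
We reprove it, as well as what we need of the formal statements \cite[3.1, 3.2, 3.6, 4.3]{I1}.
Naturality in $R$ is obtained by Lurie's method \cite[X, Construction 5.3.18]{DAG}.
The sequel \cite{I2} extends Theorem~\ref{main} to presentable $(\infty,n)$-categories.
We do not treat that extension, and the comparison above concerns the proof in \cite{I1}.

\vspace{2mm}

Section~\ref{Pre} lists the general facts that we quote.
Section~\ref{duality} proves the equivalence between $R$-linear and $\DD_2(R)$-linear $\infty$-categories, and Section~\ref{results} deduces Theorem~\ref{main}.

\section{Preliminaries}
\label{Pre}

{\it Notation and Terminology.}
We follow \cite{HA}, except that our indexing is cohomological.
Spaces are allowed to be large.
\begin{itemize}
\item $\PR_k$: the $\infty$-category of $k$-linear presentable stable $\infty$-categories and colimit-preserving $k$-linear functors, with tensor product $\otimes_k$.
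\item $\Fun_\AAA(\MMM,\NNN)\in\PR_k$: the $\infty$-category of colimit-preserving $\AAA$-linear functors between modules over an algebra $\AAA$ in $\PR_k$. We put $\End_\AAA(\MMM)=\Fun_\AAA(\MMM,\MMM)$.
\item $\Map$ and $\Hom$: the mapping space and the mapping complex.
\item $\Alg_2=\Alg_2(\Mod_k)$: the $\infty$-category of $\etwo$-algebras over $k$. Its augmented version is $\Alg_2^+$.
\item $\Art_2\subset\Alg_2^+$: the connective algebras $R$ such that $\bigoplus_iH^i(R)$ is finite dimensional and $H^0(R)$ is local with residue field $k$.
\end{itemize}
An object of a stable $\infty$-category is a {\it finite extension} of objects in a given class if it has a finite filtration whose graded pieces lie in that class.

\subsection{Generalities on $t$-structures}
All $t$-structures on presentable stable $\infty$-categories are assumed to be accessible.
The $t$-structure {\it generated} by a set of objects is the one whose connective part $\CCC^{\le0}$ is the closure of this set under colimits and extensions \cite[1.4.4.11]{HA}.
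The {\it left completion} of $\CCC$ is $\HL\CCC=\lim_n\CCC^{\ge-n}$, the limit being taken along the truncation functors.
We call $\CCC$ {\it left complete} if $\CCC\to\HL\CCC$ is an equivalence, and {\it right complete} if $\CCC\to\lim_n\CCC^{\le n}$ is an equivalence.
By construction, $\HL$ inverts every $t$-exact functor that is an equivalence on coconnective parts.

Let $\PRTT$ be the $\infty$-category of presentable stable $\infty$-categories with right complete $t$-structures.
Its morphisms are the colimit-preserving functors that are right $t$-exact, that is, preserve connective objects.
Let $\PRTTT$ be the full subcategory of those objects that are also left complete; we call them {\it complete}.
The following facts from \cite[VIII, Section 4.6]{DAG} already underlie the definition of $\Deform_\EE$.

\begin{itemize}
\item[(T1)] $\PRTT$ has small colimits and a symmetric monoidal structure, both computed on the underlying presentable $\infty$-categories.
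The $t$-structure on a colimit is generated by the images of connective objects, and that on a tensor product by the tensor products of connective objects.
In particular, an algebra or module in $\PRTT$ is an algebra or module on the underlying $\infty$-categories whose structure functors preserve connective objects.
\item[(T2)] $\HL$ is left adjoint to the inclusion $\PRTTT\subset\PRTT$.
If $\HL$ inverts a morphism $f$, then it inverts $\id_\XX\otimes f$ for every $\XX\in\PRTT$.
\end{itemize}

We write
\[
\VV=\Mod_{\Mod_k}(\PRTT),\qquad \WV=\Mod_{\Mod_k}(\PRTTT).
\]
By the bar construction, (T1) and (T2) hold for $\WV\subset\VV$ and $\otimes_k$ as well.
They have the usual formal consequences \cite[2.2.1.9]{HA}.
First, $\WV$ is cocomplete and symmetric monoidal, with tensor product $\HL(-\otimes_k-)$.
Second, for an algebra $\AAA$ in $\VV$, the complete modules form a reflective subcategory $\RMod_\AAA(\WV)\subset\RMod_\AAA(\VV)$.
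The reflection is $\HL$ on underlying objects, and the forgetful functor $\RMod_\AAA(\WV)\to\WV$ is conservative and preserves colimits.
The same holds for left modules.

\subsection{Modules over algebras}
We quote three general results.

\begin{itemize}
\item[(M1)] (\cite[4.8.5.11, 4.8.5.16, 5.1.2.2]{HA})
The functor $\Theta:\Alg_2\to\Alg_1(\PR_k)$, $B\mapsto\LMod_B$, is fully faithful and symmetric monoidal.
It has a right adjoint $E$, and the complex underlying $E(\AAA)$ is the endomorphism complex of the unit of $\AAA$.

\item[(M2)] (\cite[4.8.4.1, 4.8.4.6, 4.8.4.8]{HA})
Let $K$ be an algebra in $\AAA\in\Alg_1(\PR_k)$.
Consider the left $\AAA$-module $\MMM=\RMod_K(\AAA)$ and the right $\AAA$-module $\MMM'=\LMod_K(\AAA)$.
For a right $\AAA$-module $\DDD$ there is a natural equivalence $\DDD\otimes_\AAA\MMM\simeq\RMod_K(\DDD)$.
The diagonal $K$-bimodule $\delta\in\MMM'\otimes_\AAA\MMM$ exhibits $\MMM'$ and $\MMM$ as dual modules, so that the functors
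\begin{align*}
\Fun_\AAA(\MMM',\DDD)&\to\DDD\otimes_\AAA\MMM, & F&\mapsto(F\otimes\id)(\delta),\\
\End_\AAA(\MMM)&\to\MMM'\otimes_\AAA\MMM, & G&\mapsto(\id\otimes G)(\delta)
\end{align*}
are equivalences.

\item[(M3)] (Barr--Beck, \cite[4.7.3.16]{HA})
Let $\Phi:\CCC\to\CCC'$ be a functor between $\infty$-categories with geometric realizations, and let $G':\CCC'\to\CCC''$ be a functor.
Suppose that $G=G'\Phi$ and $G'$ are conservative, preserve geometric realizations, and have left adjoints $F$ and $F'$.
If the canonical transformation $F'\to\Phi F$ is an equivalence, then $\Phi$ is an equivalence.
\end{itemize}

Let $\NNN$ be a left $\AAA$-module in $\PR_k$, and let $B\in\Alg_2$.
Write $\Act_\AAA(B,\NNN)$ for the space of extensions of the action of $\AAA$ on $\NNN$ to an action of $\AAA\otimes_k\LMod_B$.
The universal property of endomorphism algebras \cite[4.7.1]{HA} and (M1) give equivalences, natural in $B$,
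\begin{equation}
\label{act}
\begin{split}
\Act_\AAA(B,\NNN)&\simeq\Map_{\Alg_1(\PR_k)}(\LMod_B,\End_\AAA(\NNN))\\
&\simeq\Map_{\Alg_2}(B,E(\End_\AAA(\NNN))).
\end{split}
\end{equation}

We always give $\LMod_B$ the $t$-structure generated by $B$.
Its coconnective objects are the modules with no cohomology in negative degrees.
It is therefore right complete (by the dual of \cite[1.2.1.19]{HA}), and it is left complete if $B$ is connective \cite[7.1.1.13]{HA}.

\begin{Remark}
\label{automatic}
Suppose that $\LMod_B$ acts, in $\PR_k$, on an object $\CCC$ of $\VV$.
The $B$-modules whose action preserves $\CCC^{\le0}$ include the unit $B$ and are closed under colimits and extensions, so they include all of $\LMod_B^{\le0}$.
Hence $\LMod_B$ is an algebra in $\VV$, and its actions on $\CCC$ in $\VV$ are the same as its actions in $\PR_k$.
\end{Remark}

\subsection{Koszul duals of algebras}
Let $\epsilon:R\to k$ be an augmented $\etwo$-algebra.
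A {\it pairing} of $R$ with $B\in\Alg_2$ is a morphism $R\otimes_kB\to k$ in $\Alg_2$ together with an identification of its restriction to $R$ with $\epsilon$.
The {\it Koszul dual} $\DD_2(R)$ represents the functor that sends $B$ to the space of pairings, and it is augmented by restricting the universal pairing.
On fixing an augmentation of $B$, one recovers the definition of \cite[X, Section 4.4]{DAG}.

\begin{Lemma}
\label{dual}
Let $\AAA=\LMod_R$ act on $\MMM=\Mod_k$ through $\epsilon$.
The functor $\LMod_{\DD_2(R)}\to\End_\AAA(\MMM)$ given by the universal pairing induces an equivalence between the endomorphism complexes of the units.
\end{Lemma}

\Proof
An action of an algebra on the unit $\Mod_k$ of $\PR_k$ is an algebra map to $\Mod_k$.
So by (M1), $\Act_\AAA(B,\MMM)$ is the space of pairings of $R$ with $B$.
By \eqref{act}, we get $\DD_2(R)\simeq E(\End_\AAA(\MMM))$, and the functor in question is the counit of the adjunction $\Theta\dashv E$.
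Since $\Theta$ is fully faithful, $E$ inverts the counit.
\QED

\section{Koszul duality and monadicity}
\label{duality}

In this section $\epsilon:R\to k$ is an Artin $\etwo$-algebra, and
\[
\AAA=\LMod_R,\qquad \BBB=\LMod_{\DD_2(R)}.
\]

\subsection{}
The monoidal functor $\epsilon^*:\AAA\to\Mod_k$ makes $\Mod_k$ into a left $\AAA$-module $\MMM$ and a right $\AAA$-module $\MMM'$.
Its right adjoint $\epsilon_*$ is lax monoidal, so $K=\epsilon_*k$ is an algebra in $\AAA$.
The functor $\epsilon_*$ is conservative and preserves colimits.
It satisfies the projection formula on both sides, because the unit generates $\AAA$ under colimits and shifts.
By (M3), it lifts to equivalences of $\AAA$-modules $\MMM\simeq\RMod_K(\AAA)$ and $\MMM'\simeq\LMod_K(\AAA)$.
We are thus in the situation of (M2).

Consider the base change functor
\[
\beta:\RMod_\AAA(\VV)\longrightarrow\VV,\qquad
\DDD\mapsto\DDD_k:=\DDD\otimes_\AAA\MMM\simeq\RMod_K(\DDD).
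\]
Let $v:\DDD\rightleftarrows\DDD_k:u$ be the adjunction between the free and the forgetful functor.
Both functors preserve colimits, and $uv(X)=X\otimes K$.
An $\AAA$-linear functor $F$ and its base change $F_k$ commute with $u$ and $v$, compatibly with the adjunctions.
By (T1), the $t$-structure on $\DDD_k$ is generated by $v(\DDD^{\le0})$.

\begin{Lemma}
\label{devissage}
Let $\DDD\in\RMod_\AAA(\VV)$.
\begin{enumerate}
\item An object $Y\in\DDD_k$ is connective if and only if $uY$ is connective.
\item Every object of $\DDD$ is a finite extension of objects of $u(\DDD_k)$, and every object of $\DDD^{\le0}$ is a finite extension of objects of $u(\DDD_k^{\le0})$.
\end{enumerate}
\end{Lemma}

\Proof
(1) Since $K$ is connective, $u$ sends the generators $v(\DDD^{\le0})$ into $\DDD^{\le0}$.
Hence $u$ is right $t$-exact.
Conversely, $Y$ is the colimit of its bar resolution $(vu)^{\bullet+1}Y$, whose terms are connective if $uY$ is.

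(2) Refine the Postnikov filtration of $R\in\AAA$ by composition series of the $H^0(R)$-modules $H^{-i}(R)$.
As $R$ is Artin, this writes $R$ as a finite extension of objects $K[i]$ with $i\ge0$.
So $X\simeq X\otimes R$ is a finite extension of the objects $X\otimes K[i]=u(vX[i])$.
If $X$ is connective, then so is each $vX[i]$.
\QED

\begin{Proposition}
\label{conservative}
The functor $\beta$ is conservative.
\end{Proposition}

\Proof
Let $F:\DDD\to\DDD'$ be a morphism such that $F_k$ is an equivalence in $\VV$.
For $X\in\DDD$ and $Y\in\DDD_k$, adjunction identifies the map $\Hom(X,uY)\to\Hom(FX,FuY)$ with the equivalence
\[
\Hom(vX,Y)\longrightarrow\Hom(F_kvX,F_kY).
\]
By Lemma~\ref{devissage}~(2), $F$ is fully faithful.
Therefore the essential images $F(\DDD)$ and $F(\DDD^{\le0})$ are closed under extensions.
Since $Fu\simeq uF_k$ and $u$ is right $t$-exact, they contain $u(\DDD'_k)$ and $u((\DDD'_k)^{\le0})$, respectively.
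By Lemma~\ref{devissage}~(2) again, they are $\DDD'$ and $(\DDD')^{\le0}$.
\QED

For $\XX\in\VV$, put $\res\XX=\XX\otimes_k\MMM'$.
This is $\XX$ itself, with $\AAA$ acting through $\epsilon^*$.
Setting
\[
\HHH=\MMM'\otimes_\AAA\MMM,
\]
we have $\beta(\res\XX)=\XX\otimes_k\HHH$.
The diagonal bimodule $\delta\in\HHH$ satisfies $u\delta=k\in\MMM'$.

\begin{Proposition}
\label{adjoint}
The functor $\res$ is left adjoint to $\beta$, with unit $\XX\to\XX\otimes_k\HHH$, $X\mapsto X\otimes\delta$.
Both functors preserve completeness.
\end{Proposition}

\Proof
Disregard the $t$-structures for a moment.
By (M2), the space of $\AAA$-linear functors $F:\XX\otimes_k\MMM'\to\DDD$ is equivalent to the space of $k$-linear functors $G:\XX\to\DDD_k$, by the rule $G(X)=F_k(X\otimes\delta)$.
We have $uG(X)\simeq F(X\otimes u\delta)=F(X)$.
By Lemma~\ref{devissage}~(1), $G$ is right $t$-exact if and only if $F$ is.
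This proves the adjunction.

The functor $\res$ does not change the underlying object of $\VV$.
So it preserves completeness, and $\res\XX\to\res\HL\XX$ is a left completion.
If $\DDD$ is complete, the adjunction now gives $\Map_\VV(\HL\XX,\DDD_k)\simeq\Map_\VV(\XX,\DDD_k)$ for all $\XX$.
Thus $\DDD_k$ is local for $\HL$, that is, complete.
\QED

\subsection{}
The universal pairing makes $\MMM$ a left $\AAA\otimes_k\BBB$-module in $\VV$ (Remark~\ref{automatic}).
So $\BBB$ acts on $\DDD_k=\DDD\otimes_\AAA\MMM$, functorially in $\DDD$.
In particular it acts on $\HHH$, and we obtain a $\BBB$-linear functor
\[
\xi:\BBB\longrightarrow\HHH,\qquad N\mapsto N\cdot\delta .
\]

\begin{Lemma}
\label{completion}
The functor $\xi$ is $t$-exact and restricts to an equivalence $\BBB^{\ge0}\simeq\HHH^{\ge0}$.
In particular, $\HL$ inverts $\xi$.
\end{Lemma}

\Proof
We have $\HHH\simeq\RMod_K(\MMM')=\RMod_C$, where $C=\epsilon^*K=k\otimes_Rk$ is a connective algebra with $H^0(C)=k$.
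By Lemma~\ref{devissage}~(1), the $t$-structure on $\HHH$ is the usual one.
Its heart is the category of $k$-vector spaces, and $\delta$ is the one-dimensional object of the heart.
The right adjoint $\rho$ of $\xi$ is given on underlying complexes by $\Hom_C(\delta,-)$.

We first check that $\rho$ preserves filtered colimits of objects of $\HHH^{\ge0}$.
Suppose that a connective algebra and a connective module over it both have finite dimensional cohomology in each degree.
Killing cohomology groups one at a time by finitely many cells, we find for each $n$ a map to this module from a perfect one, with cofiber in degrees $<-n$.
Applied to the $R$-module $k$, this shows that each $H^i(C)$ is finite dimensional.
It then applies to the $C$-module $\delta$ and gives maps $P_n\to\delta$ with $P_n$ perfect.
For $Y\in\HHH^{\ge0}$ and $i<n$ we have $H^i\Hom_C(\delta,Y)\simeq H^i\Hom_C(P_n,Y)$, and the assertion follows.

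Let $\Coh\subset\HHH$ consist of the modules with finite dimensional total cohomology.
These are the finite extensions of shifts of $\delta$, and $\Coh^{\le0}$ consists of the finite extensions of the $\delta[i]$ with $i\ge0$.
The functor $\xi$ is the composite of $\BBB\to\End_\AAA(\MMM)$ with the equivalence $\End_\AAA(\MMM)\simeq\HHH$ of (M2).
By Lemma~\ref{dual}, it identifies the perfect $\DD_2(R)$-modules with $\Coh$.
Hence $\BBB\simeq\Ind(\Coh)$.
The pair $(\Ind(\Coh^{\le0}),\Ind(\Coh^{\ge0}))$ is a $t$-structure \cite[VIII, 5.4.1]{DAG}.
It is generated by $\delta$, so it is the given $t$-structure on $\BBB$.

Since $\HHH^{\le0}$ and $\HHH^{\ge0}$ are closed under filtered colimits, $\xi$ is $t$-exact, and so $\rho(\HHH^{\ge0})\subset\BBB^{\ge0}$.
The unit $N\to\rho\xi N$ is an equivalence for perfect $N$.
Passing to filtered colimits, it is an equivalence for all $N\in\BBB^{\ge0}=\Ind(\Coh^{\ge0})$.
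For $Y\in\HHH^{\ge0}$, the fiber $Q$ of the counit $\xi\rho Y\to Y$ therefore lies in $\HHH^{\ge0}$ and satisfies $\rho Q=0$.
If $Q$ were nonzero, its lowest nonzero cohomology group $H^n(Q)$ would be isomorphic to $H^n\Hom_C(\delta,Q)=0$.
So $Q=0$.
\QED

\subsection{}
By Proposition~\ref{adjoint}, sending $\DDD$ to the $\BBB$-module $\DDD_k$ defines a functor
\[
\Phi_R:\RMod_\AAA(\WV)\longrightarrow\LMod_\BBB(\WV).
\]

\begin{Theorem}
\label{koszul}
The functor $\Phi_R$ is an equivalence.
\end{Theorem}

\Proof
We apply (M3) to $\Phi_R$ and the forgetful functor $q:\LMod_\BBB(\WV)\to\WV$.
The functor $q$ is conservative, preserves colimits, and has the left adjoint $\XX\mapsto\HL(\XX\otimes_k\BBB)$.
The composite $q\Phi_R$ is the restriction of $\beta$ to complete modules.
It is conservative by Proposition~\ref{conservative} and has the left adjoint $\res$ by Proposition~\ref{adjoint}.
It also preserves colimits, since it agrees with $\HL\beta$, which is extension of scalars along $\epsilon^*$ in $\WV$.

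For $\XX\in\WV$, the canonical map
\[
\HL(\XX\otimes_k\BBB)\longrightarrow\Phi_R(\res\XX)=\XX\otimes_k\HHH
\]
is the $\BBB$-linear extension of the unit $X\mapsto X\otimes\delta$.
In other words, it is $\HL(\id_\XX\otimes\xi)$.
This is an equivalence by Lemma~\ref{completion} and (T2).
\QED

\section{Main results}
\label{results}

\subsection{}
Fix $\EE\in\WV$.
We use the definitions of \cite[4.1 and 4.8]{I1}.

\begin{Definition}
The Hochschild cochain $\etwo$-algebra of $\EE$ is
\[
\HH^\bullet(\EE/k)=E(\End_{\Mod_k}(\EE)).
\]
The pairs $(R,\DDD)$ with $R\in\Art_2$ and $\DDD\in\RMod_{\LMod_R}(\WV)$ form a coCartesian fibration over $\Art_2$, whose transition functors are the completed base changes.
Keep only the coCartesian morphisms, and let $\Def$ be the slice of the resulting $\infty$-category over $(k,\EE)$.
The functor $\Deform_\EE$ is the one that classifies the left fibration $\Def\to\Art_2$.
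\end{Definition}

By Proposition~\ref{adjoint}, base change to $k$ needs no completion.
So $\Deform_\EE(R)$ is the space of complete right $\LMod_R$-modules $\DDD$ equipped with an equivalence $\DDD_k\simeq\EE$ in $\WV$.
Such a deformation yields an action of $\LMod_{\DD_2(R)}$ on $\EE$.
By \eqref{act}, we obtain a map
\[
P_R:\Deform_\EE(R)\longrightarrow\Map_{\Alg_2}(\DD_2(R),\HH^\bullet(\EE/k)).
\]

\begin{Theorem}
\label{pointwise}
The map $P_R$ is an equivalence for every $R\in\Art_2$.
\end{Theorem}

\Proof
By Theorem~\ref{koszul}, $\Phi_R$ is an equivalence of $\infty$-categories over $\WV$.
Pass to the maximal $\infty$-groupoids and take fibers over $\EE$.
The fiber of the source is $\Deform_\EE(R)$.
The fiber of the target is $\Act_{\Mod_k}(\DD_2(R),\EE)$ by Remark~\ref{automatic}, and \eqref{act} identifies it with the target of $P_R$.
\QED

\subsection{}
For $A\in\Alg_2^+$, put $\mathcal{F}^{(2)}_A(R)=\Map_{\Alg_2^+}(\DD_2(R),A)$.
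By \cite[X, Theorem 4.0.8]{DAG}, the assignment $A\mapsto\mathcal{F}^{(2)}_A$ is an equivalence from $\Alg_2^+$ to the $\infty$-category of formal $\etwo$-moduli problems.
This is the correspondence to which Theorem~\ref{main} refers.
We write $k\oplus\HH^\bullet(\EE/k)$ for the product algebra, augmented by the first projection.

\begin{Theorem}
\label{natural}
The maps $P_R$ are the components of an equivalence of functors
$\Deform_\EE\simeq\mathcal{F}^{(2)}_{k\oplus\HH^\bullet(\EE/k)}$.
\end{Theorem}

\Proof
Write $Z=\HH^\bullet(\EE/k)$.
The universal property of the product gives $\mathcal{F}^{(2)}_{k\oplus Z}\simeq\Map_{\Alg_2}(\DD_2(-),Z)$.
In view of Theorem~\ref{pointwise}, it remains to make $P_R$ natural in $R$.

Let $\mathcal{T}$ be the $\infty$-category of tuples $(R,\DDD,B,\lambda)$, where $(R,\DDD)\in\Def$, $B\in\Alg_2$, and $\lambda$ is a pairing of $R$ with $B$.
The projection $\mathcal{T}\to\Def\times\Alg_2$ is the right fibration classified by $((R,\DDD),B)\mapsto\Map_{\Alg_2}(B,\DD_2(R))$.
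The pairing $\lambda$ makes $\Mod_k$ a module over $\LMod_R\otimes_k\LMod_B$.
Relative tensor products are functorial in the modules and the algebras jointly \cite[4.4.2]{HA}, so the left $\LMod_B$-module $\DDD\otimes_{\LMod_R}\Mod_k$ is a functor of the tuple.
Its underlying object $\DDD_k$ depends only on $(R,\DDD)$, and the map to the final object $(k,\EE)$ of $\Def$ identifies it naturally with $\EE$.

By \eqref{act}, we have thus defined a functor $\mathcal{T}\to\Def\times(\Alg_2)_{/Z}$ over $\Def\times\Alg_2$.
Equivalently, we have maps
\[
\Map_{\Alg_2}(B,\DD_2(R))\longrightarrow\Map_{\Alg_2}(B,Z),
\]
natural in $B$ and in $(R,\DDD)\in\Def$.
By the Yoneda lemma, they amount to a functor $\Def^{op}\to(\Alg_2)_{/Z}$ lifting $(R,\DDD)\mapsto\DD_2(R)$.
Such a lift is a natural transformation $\Deform_\EE\to\Map_{\Alg_2}(\DD_2(-),Z)$.
Its component at $R$ is found by taking $\lambda$ to be the universal pairing, so it is $P_R$.
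\QED

This completes the proof of Theorem~\ref{main}.

\subsection{The completeness hypothesis}
\label{hypothesis}
This subsection is not part of the proof.
The wording of \cite[Definition 2.2]{I1} asks only that each object be the limit, respectively the colimit, of its truncations.
The arguments of \cite{I1} use the stronger notion of \cite{HA} adopted here, since they take $\HL$ to be left adjoint to the inclusion of the complete objects.
The following example shows that this is the right reading: under the objectwise condition alone, $P_R$ need not be surjective on $\pi_0$.

\begin{Example}
Let $k$ have characteristic zero, and let $R=k\oplus k[1]$ be the free commutative dg algebra on a generator of degree $-1$.
In the notation of Section~\ref{duality}, $C=k[t]$ with $t$ of degree $-2$.
The module $\delta$ is the cofiber of $t$, hence compact, so $\xi$ is fully faithful.
As $\xi$ is also $t$-exact and $\HHH$ is left complete, every object of $\BBB$ is the limit of its truncations.
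Thus $\EE=\BBB$ satisfies the objectwise condition.
But $\xi$ is not essentially surjective, because $t$ is locally nilpotent on the cohomology of every object in its image.

Suppose that the regular action of $\BBB$ on $\EE$ came from a deformation $\DDD$, so that $\DDD\otimes_\AAA\MMM\simeq\BBB$ as $\BBB$-modules with $t$-structures.
This action would extend to $\End_\AAA(\MMM)\simeq\HHH$.
Acting on the unit of $\BBB$ would give a functor $r:\HHH\to\BBB$ in $\PR_k$ with $r\xi\simeq\id$.
Connective objects of $\HHH$ are right $t$-exact endofunctors of $\MMM$, so $r$ would be right $t$-exact.
By Lemma~\ref{completion} and (T2), the equivalence $\xi r\xi\simeq\xi$ would then force $\xi r\simeq\id$.
This is impossible, since $\xi$ is not essentially surjective.
\end{Example}

\end{document}
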